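\documentclass[letterpaper,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\q}{\mathbf q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the reversibility of the nonlinear stage of Modulation Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider localized perturbations of the condensate in the focusing Nonlinear Schr\"odinger Equation. The superregular solitonic solutions of Zakharov and Gelash are small at one moment of time, after which their breathers separate forever. We prove that such a solution can be changed by an arbitrarily small amount so that it later becomes a small perturbation again, uniformly on the whole line. More generally, any two regular solitonic solutions with poles near the continuous spectrum are approximately joined by a third exact solitonic solution. The condition on the poles is necessary for a return. We also construct a smooth localized solution that comes back to the condensate infinitely many times and forms rogue waves of unbounded height between the returns.
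\end{abstract}
\maketitle

{\it --Introduction--}
The focusing Nonlinear Schr\"odinger Equation (NLSE) governs the envelope of weakly nonlinear waves on deep water, in optical fibers and in plasma. Its plane wave solution, the condensate, is modulationally unstable~\cite{ZO}. Can the wave field come back to the condensate once the instability has developed?

For periodic perturbations it can. The Akhmediev breather~\cite{AEK} grows and decays, and nearby solutions repeat this cycle. This is the Fermi--Pasta--Ulam recurrence of the NLSE~\cite{GS}.

For localized perturbations the picture is different. The returning solutions known to us belong to the families of Peregrine~\cite{Per} and Kuznetsov~\cite{Kuz}. Their poles lie at or near the branch point, where the growth rate vanishes. Perturbations with a finite growth rate are described by the ``superregular solitonic solutions'' of Zakharov and Gelash~\cite{ZG,GZ}, which have been observed in fibers and in water tanks~\cite{Kib}. They consist of pairs of quasi-Akhmediev breathers that almost annihilate at $t=0$ and then run apart. In~\cite{GZ} a return to the condensate is regarded as a very special scenario.

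Later work supports this view. Biondini and Mantzavinos showed that the continuous spectrum produces an oscillating wedge that expands for all time~\cite{BM}. The wedge can coexist with breathers~\cite{Con,BLM}. Kuznetsov has described a recurrence for localized solutions, but it is local: the condensate is restored at a given place after the solitons have left~\cite{Kuz2}. The construction closest to ours is due to Gelash~\cite{Gel}. He computed the collision shifts of breathers and used them to tune two superregular pairs so that they produce a rogue wave at a chosen time. We borrow this idea of tuning.

Our main result is that the nonlinear stage can be undone on the whole line at once. Take a superregular solution with any number of pairs and any unstable wave numbers. There is another exact solitonic solution that follows it as closely and as long as we wish, and later is again a small perturbation of the condensate. The final state may also be any other regular solitonic solution with poles near the continuous spectrum. The return can be repeated infinitely many times. Thus the single moment of smallness in~\cite{ZG} becomes an infinite sequence of such moments.

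The mechanism is simple. An outgoing breather can be annihilated by one moving toward it. The latter must be born from a small perturbation, so it has a twin, which must be annihilated in turn. But annihilation tolerates a small mismatch of wave numbers. Along a long chain of pairs the wave number can therefore drift to the edge of the instability band, where the last breather has small amplitude. The chain leaves a slowly varying phase on the condensate, and we erase it with further weak breathers.

{\it --NLSE--}
We scale the amplitude of the condensate to one:
\begin{equation}
\I\varphi_t-\tfrac12\varphi_{xx}-(|\varphi|^2-1)\varphi=0. \label{nls}
\end{equation}
The associated linear system~\cite{ZS} is
\begin{gather}
\q_x=U\q,\qquad \I\q_t=(\lambda U+W)\q, \label{lax}\\
U=\begin{pmatrix}\lambda&\varphi\\-\varphi^*&-\lambda\end{pmatrix},\quad
W=\frac12\begin{pmatrix}|\varphi|^2-1&\varphi_x\\ \varphi_x^*&1-|\varphi|^2\end{pmatrix}.\nonumber
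\end{gather}
Throughout, $\|\cdot\|$ applied to a function is the supremum over $x\in\mathbb R$, and $C$ denotes absolute constants.

We recall the dressing method~\cite{ZM,GZ}. Let $\q_1$ solve (\ref{lax}) at $\lambda=\lambda_1$, $\re\lambda_1>0$, and let $P$ be the orthogonal projector onto $\q_1$. One dressing step is
\begin{equation}
\varphi\to\varphi+4\re\lambda_1\,P_{12},\quad
\q\to\Big(1-\frac{2\re\lambda_1}{\lambda+\lambda_1^*}P\Big)\q. \label{step}
\end{equation}
It changes $\varphi$ by at most $2\re\lambda_1$. Starting from $\varphi=1$, $N$ steps with distinct poles $\lambda_n$, taken in any order, give $1+2Y_{12}$, where
\begin{equation}
Y=\sum_{n,m}\q_n(M^{-1})_{nm}\q_m^\dagger,\qquad
M_{nm}=\frac{\q_n^\dagger\q_m}{\lambda_n^*+\lambda_m}. \label{Y}
\end{equation}
Here $\q_n$ solves (\ref{lax}) with $\varphi=1$ and $\lambda=\lambda_n$. We write
\[
\lambda=\cosh\zeta,\qquad k=\sinh\zeta,\qquad \zeta=z+\I\alpha,
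\]
with $z>0$ and $|\alpha|<\pi/2$, and use the word ``pole'' for $\zeta$ as well. Then
\begin{gather}
\q=\big(\sinh(s+\zeta/2),\,-\sinh(s-\zeta/2)\big)^T, \label{q}\\
s=k(x-\I\lambda t)+c=k\big(x-X(t)\big)+\I\theta(t).\nonumber
\end{gather}
The free complex constant $c$ fixes the real center $X$ and the real phase $\theta$, which is taken modulo $\pi$. They move at the constant rates
\begin{equation}
V=-\frac{\cosh2z\sin\alpha}{\sinh z},\quad
\omega=-\frac{\sinh^2z+\sin^2\alpha}{\tanh z}. \label{V}
\end{equation}
By a {\it solitonic solution} we mean
\[
F=(-1)^N\E^{2\I\sum\alpha_n}(1+2Y_{12}).
\]
The matrix $M$ is the Gram matrix of the independent functions $\q_n\E^{-\lambda_nr}$ on $r>0$, so it is invertible. Also $Y$ depends only on the directions of the $\q_n$. Hence $F$ is a smooth function of the poles and of the variables $w_n=\E^{2s_n}$, each of which ranges over the Riemann sphere. In particular $F$ depends continuously on the poles, uniformly for $x\in\mathbb R$ and bounded $t$.

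The next lemma is the usual law of collision shifts, cf.~\cite{GZ,Gel}.

{\it Lemma 1.} At $w_l=0$, $F$ equals the solitonic solution with the $l$-th pole deleted and the other $s_n$ shifted by constants that depend only on the poles. At $w_l=\infty$ the same holds, with other constants and an extra factor $\E^{4\I\alpha_l}$.

{\it Proof.} In these cases $\q_l$ is parallel to $(-\E^{-\zeta_l},1)^T$ or to $(1,-\E^{-\zeta_l})^T$, which are the eigenvectors of $U(\lambda_l)$. Perform the $l$-th step first. It gives the constant solution $\E^{\I\gamma}=-\E^{\mp2\I\alpha_l}$, whose matrix $U$ is $GUG^{-1}$ with $G=\mathrm{diag}(\E^{\I\gamma},1)$. The dressing matrix $\chi$ in (\ref{step}) is independent of $x,t$ and invertible at $\lambda_n$, $n\ne l$. So $G^{-1}\chi(\lambda_n)$ commutes with $U(\lambda_n)$ and merely multiplies $w_n$ by a nonzero constant. The remaining steps commute with the rotation $G$. $\square$

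Thus $F\to1$ as $x\to-\infty$ and $F\to\E^{4\I\sum\alpha_n}$ as $x\to+\infty$. Following~\cite{ZG}, we call $F$ {\it regular} if the second limit is also $1$. We measure how far the poles are from the continuous spectrum $\I\mathbb R\cup[-1,1]$ by
\[
d(F)=\max_n\,\min(z_n,\re\lambda_n),\qquad d(1)=0.
\]
The superregular solutions of~\cite{ZG} have fixed angles $\pm\alpha_n$ and small $z_n$, so they have small $d$.

{\it Theorem 1.} Let $\varphi_0,\varphi_1$ be regular solitonic solutions with $d_j=d(\varphi_j)<1/50$, and let $\delta,t_0>0$. There are arbitrarily large $T$ for which some regular solitonic solution $\varphi$, with $d(\varphi)\le\max(d_0,d_1)+\delta$, satisfies
\begin{align}
\|\varphi(t)-\varphi_0(t)\|&\le C\E^{12|t|}d_1+\delta, \label{m1}\\
\|\varphi(T+t)-\varphi_1(t)\|&\le C\E^{12|t|}d_0+\delta \label{m2}
\end{align}
for $|t|\le t_0$. If all poles of $\varphi_0,\varphi_1$ have $|\alpha|>40z$, every sufficiently large $T$ will do.

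The constant $C$ does not depend on the number of solitons. For $\varphi_1=1$ the theorem says that $\varphi$ follows $\varphi_0$ within $\delta$ for $|t|\le t_0$, and that $\|\varphi(T)-1\|\le Cd_0+\delta$. The proof occupies the next four sections.

{\it --One- and two-solitonic solutions--}
We need three kinds of small solutions. Case (c) below is a quantitative form of the annihilation found in~\cite{ZG}. It allows a mismatch of the angles and is uniform over the instability band.

{\it Lemma 2.} The bound $\|F(t)-1\|\le C\E^{12|t|}\rho$ holds in the following cases.

(a) The poles are arbitrary and $\rho=\sum\re\lambda_n$.

(b) There is one pole, $|\zeta|\le1$, $|\alpha|\le Lz$, and $|\sin\theta(0)|\ge1/\sqrt2$. Here $\rho=(1+L)|\zeta|$.

(c) There are two poles $z_1+\I a_1$ and $z_2-\I a_2$. With $\rho=z_1+z_2$ they satisfy $a_1,a_2\ge20\rho$ and $|a_1-a_2|\le\rho$. At $t=0$ we have $X_1=X_2$ and $|\sin(\theta_1+\theta_2)|\ge1/\sqrt2$.

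{\it Proof.} Since $F\to1$ as $x\to-\infty$, it suffices to show that $1+2Y_{12}$ is close to a constant. Case (a) follows from (\ref{step}). For the others we use two observations.

First, for real $u,\kappa$ and $|\sin\theta|\ge1/\sqrt2$,
\begin{equation}
|\sinh(u+\I\theta+\I\kappa u)|\ge\frac{\cosh u}{\sqrt{3+2\kappa^2}}. \label{sh}
\end{equation}
Indeed, the square of the left side is $S=\sinh^2u+\sin^2(\theta+\kappa u)$. We have $1/\sqrt2\le|\sin(\theta+\kappa u)|+|\kappa u|\le\sqrt{(1+\kappa^2)S}$, and $\cosh^2u\le S+1$.

Second, let $\q_1,\q_2$ solve (\ref{lax}) with $\varphi=1$ and $|\lambda_1|,|\lambda_2|\le2$. Put
\[
\sigma=\frac{|\det(\q_1,\q_2)|}{|\q_1||\q_2|},\qquad D=|\lambda_1-\lambda_2|.
\]
The matrices $-\I\lambda_jU(\lambda_j)$ are traceless, have norm at most $6$, and differ by at most $5D$. Hence $|\sigma_t|\le12(\sigma+D)$. At each $x$, therefore, $\sigma+D$ changes in time $t$ by at most a factor $\E^{12|t|}$.

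In case (b) take $\q_1=\q$, $\lambda_2=1$, $\q_2=(1,-1)^T$. By (\ref{q}), $\sigma\le|\coth s\,\tanh(\zeta/2)|$. Since $|\im k|\le3L\re k$, inequality (\ref{sh}) gives $\sigma+D\le C\rho$ at $t=0$. Also $|P_{12}+1/2|\le\sigma$. So $1+4\re\lambda\,P_{12}$ is within $8(\sigma+D)$ of $-1$, which proves (b).

In case (c) we first bound $Y_{12}$ by $\sigma$. Suppose $\sigma>0$, and let $B$ be the matrix with $B\q_j=\lambda_j\q_j$. Then (\ref{Y}) gives $YB^\dagger+BY=Y^2$. So an eigenvalue of the positive matrix $Y$, with unit eigenvector $v$, equals $2\re(v^\dagger Bv)$. Now $B=\lambda_2+(\lambda_1-\lambda_2)\Pi$, where $\Pi$ is a projector of norm $1/\sigma$. Hence the two eigenvalues of $Y$ differ by at most $4D/\sigma$, and their difference is at least $2|Y_{12}|$. Together with $2|Y_{12}|\le8$ from (\ref{step}), this yields, also for $\sigma=0$,
\begin{equation}
2|Y_{12}|\le\frac{12D}{\sigma+D}. \label{pair}
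\end{equation}

If $\cos a_1\le2\rho$, then $\cos a_2\le3\rho$ and (a) applies. Otherwise the cosine stays between $\frac12\cos a_1$ and $\frac32\cos a_1$ on the segment from $a_1$ to $a_2$. Thus
\begin{gather*}
\re(k_1+k_2)\ge\tfrac12\rho\cos a_1,\\
|\im(k_1+k_2)|\le\tfrac32\rho\cos a_1+\rho^2\le2\rho\cos a_1 .
\end{gather*}
Let $t=0$ and $u=\re(s_1+s_2)$. By (\ref{sh}) with $|\kappa|\le4$, $|\sinh(s_1+s_2)|\ge\frac16\cosh u$. The numbers $\re s_1$ and $\re s_2$ have the same sign, so $|\sinh(s_1-s_2)|\le\cosh u$ and $|\q_1||\q_2|\le3\cosh u$. With $\zeta_\pm=(\zeta_1\pm\zeta_2)/2$, formula (\ref{q}) gives
\begin{align*}
\det(\q_1,\q_2)={}&\sinh(s_1-s_2)\sinh\zeta_+\\
&-\sinh(s_1+s_2)\sinh\zeta_- .
\end{align*}
Here $|\sinh\zeta_+|\le\rho$ and $|\sinh\zeta_-|\ge\sin\frac{a_1+a_2}2\ge12\rho$. It follows that $\sigma\ge|\sinh\zeta_-|/36$, and so
\[
D=2|\sinh\zeta_+\sinh\zeta_-|\le72\rho\,\sigma
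\]
at $t=0$ for all $x$. The second observation and (\ref{pair}) prove (c). $\square$

{\it --Remote solitons--}
We describe a solution on the long interval $0\le t\le T$ by a {\it diagram}. It has a lower line ($t=0$) and an upper line ($t=T$), with coordinate $y=x/T$ on each. Every pole is drawn as a segment from a point $y$ of the lower line to the point $y+V$ of the upper line. A point where one or more segments end is a {\it node}. On each line we define the step function
\[
\Theta(y)=4\sum\alpha_n\pmod{2\pi},
\]
where the sum is over segments that end strictly to the left of $y$. The diagram will not depend on $T$.

Fix a node $\nu$. Put $w_l=\infty$ for segments ending to its left and $w_l=0$ for those ending to its right. By Lemma~1, $F$ becomes $\E^{\I\Theta(\nu)}F_\nu$. Here $F_\nu$ is the solitonic solution formed by the segments of $\nu$, with exponents $s_n+b_{n\nu}$. The constants $b_{n\nu}$ depend only on the diagram. We call $s_n+b_{n\nu}$ the {\it effective} exponent at $\nu$. Its center and phase at the time $t_*\in\{0,T\}$ of the node are the effective center and phase. From the lower to the upper end of a segment they increase by $VT+\mathrm{const}$ and $\omega T+\mathrm{const}$.

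{\it Lemma 3.} Suppose that at each node $y$ all effective centers are $Ty+O(1)$ as $T\to\infty$. Then
\[
F=\E^{\I\Theta(\nu)}F_\nu+o(1),
\]
uniformly for $|t-t_*|\le t_0$ and for all $x$ such that $\nu$ is a node of its line nearest to $x/T$.

{\it Proof.} In this region every segment not ending at $\nu$ has $|\re s_l|\ge\mathrm{const}\cdot T$. So $w_l$ tends uniformly to $\infty$ or $0$, according to its side. The function $F$ is uniformly continuous on the product of spheres. $\square$

{\it --Chains of breathers--}
We now build the diagram for Theorem~1. We may change $\varphi_0,\varphi_1$ and $d_0,d_1$ by arbitrarily small amounts, since $\delta$ absorbs the change.

If one of these solutions has a single pole, add two poles with $z=1$ and opposite angles close to $\pm\pi/2$. By (\ref{step}) this is a small change. Next move the poles slightly, keeping $\sum\alpha_n$ fixed in each solution, so that all $\alpha_n\ne0$. By (\ref{V}), $V$ and $\omega$ are then nonconstant analytic functions of $z$. So a further small change of the $z_n$ makes the velocities of all poles of both solutions distinct and nonzero, and their frequencies $\omega_n$ rationally independent.

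Draw the segments of $\varphi_0$ from the point $0$ of the lower line. Their upper ends are distinct. Each pole is of one of three types:

(i) $\re\lambda\le z$, and hence $\re\lambda\le d_0$;

(ii) $z<\re\lambda$, and hence $z\le d_0$, with $|\alpha|<40z$;

(iii) $z<\re\lambda$, and hence $z\le d_0$, with $|\alpha|\ge40z$.

All further segments come in pairs. A {\it pair with angle $a$} consists of poles $z'+\I a$ and $z''-\I a$, $0<a<\pi/2$, whose segments start at a common lower node. The first moves left and the second moves right. The pair does not change $\Theta$ on the lower line. On the upper line it raises $\Theta$ by $4a$ between its two ends.

Fix a small $h>0$, less than every $z$ of type (iii). A {\it chain} with initial angle $a_1\ge40h$ is a sequence of pairs with angles $a_l=a_1+(l-1)h$, continued as long as $a_l<\pi/2$. All its poles have $h/2\le z\le h$. The pairs are laid end to end along the upper line, to the left or to the right of a starting point. At each junction two segments meet whose angles have opposite signs and absolute values differing by $h$.

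To the upper end of each segment of type (iii) we attach a chain with $a_1=|\alpha|$, going in the direction of $V$. The two angles at the point of attachment are $\alpha$ and $-\alpha$.

Here and below, every new node and every new pole can be varied continuously. We choose them one after another so as to avoid all unintended coincidences, and we keep the point $0$ of the upper line free.

The jump of $\Theta$ at each upper node now has a small representative modulo $2\pi$. Its absolute value is at most $2\pi\cos\alpha\le2\pi d_0$ for type (i), at most $160d_0$ for type (ii), and zero for type (iii). At the junctions and last ends of chains it is at most $4h$. Since $\varphi_0$ is regular, these representatives add up to $2\pi n$ for some integer $n$.

A chain with $a_1=40h$ that starts at an unoccupied point has small jumps too. If it goes to the right, they are $160h$, then $4h$ at each junction, and finally $2\pi-4a_l$. Their sum is $2\pi$. If it goes to the left, the sum is $-2\pi$. We add $|n|$ such free chains, directed so that the total becomes zero. Now $\Theta$ on the upper line is represented by a real step function with compact support, whose jumps are at most $160(d_0+h)$ in size.

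It remains to erase this phase. Choose $R>0$ exceeding all upper nodes by at least $200$, and then a small $g>0$. Let $m_\nu$ be the jump of the integer part $\lfloor\Theta/4g\rfloor$ at the upper node $\nu$. Then $\sum m_\nu=0$. Immediately to the right of $\nu$ take an interval of length less than $1$ that contains neither another node nor $0$. Place in it the left ends of $|m_\nu|$ new pairs. They have angle $g$ if $m_\nu<0$ and angle $\pi/2-g$ if $m_\nu>0$. Modulo $2\pi$, pairs of the first kind raise $\Theta$ by $4g$ and those of the second kind lower it by $4g$. The two kinds are equal in number. We place their right ends alternately in $[R,R+1]$.

Put the lower node of each new pair near the midpoint of its ends. The speeds then lie between $99$ and a bound $R'$ that does not depend on $g$. By (\ref{V}), for the angle $a$ each such speed is attained at some $z<1/2$, and this $z$ satisfies
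\begin{equation}
a/(2R')\le z\le a/40. \label{zg}
\end{equation}

Outside the short intervals and $[R,R+1]$, the new phase is $\Theta-4g\lfloor\Theta/4g\rfloor$. Inside a short interval it differs from a number in $[0,4g)$ by at most the jump at $\nu$. In $[R,R+1]$ it is at most $4g$ in size. So on the upper line, modulo $2\pi$,
\begin{equation}
|\Theta|\le160(d_0+h)+4g,\qquad|\Theta(0)|\le4g. \label{Th}
\end{equation}
On the lower line $\Theta=0$.

Make the same construction for $\varphi_1$ and turn its diagram over by $(y,t)\to(-y,T-t)$. This preserves the velocities, exchanges the two lines and replaces $\Theta(y)$ by $-\Theta(-y)$. The full diagram is the union of the two halves. We choose the chains of both halves first and the erasing pairs afterwards, so that the halves have no common node or pole. Their phases $\Theta$ add. Hence (\ref{Th}) holds on the upper line, and it holds with $d_1$ on the lower line.

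{\it --Synchronization--}
We now choose the constants $c_n$. For the segments of $\varphi_0$, let the effective exponents at the lower node $0$ be those of $\varphi_0(x,t)$. For the segments of $\varphi_1$, let the effective exponents at the upper node $0$ be those of $\varphi_1(x,t-T)$.

At the opposite ends of these segments the effective phases are $\pm\omega_nT+\mathrm{const}$. By Kronecker's theorem there are arbitrarily large $T$ for which all such phases of type (ii) satisfy $|\sin\theta|\ge1/\sqrt2$. We take only these $T$. If there are no poles of type (ii), this is no restriction.

We treat the pairs in the order in which they were introduced. Call the end of a pair {\it first} if it is the end nearer to the start of its chain, or the left end of an erasing pair. The second end is not attached to any earlier segment.

If the first end is attached to an earlier segment, give it the effective center of that segment. Otherwise give it the center $Ty$, where $y$ is its node. Then choose the center of the second segment so that the two effective centers coincide at the common node of the pair. By induction, all effective centers are $Ty+O(1)$, as Lemma~3 requires.

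Let $\theta',\theta''$ be the effective phases at the first and second ends. We require
\[
|\sin(\theta'+\theta_{\rm old})|\ge1/\sqrt2,\qquad|\sin\theta''|\ge1/\sqrt2 .
\]
Here $\theta_{\rm old}$ is the effective phase of the earlier segment, or zero if there is none. Each condition allows a closed arc of length $\pi/2$, so $\theta'+\theta''$ can still take every value modulo $\pi$. The sum of the effective phases at the common node differs from $\theta'+\theta''$ by a quantity that is already fixed. We make this sum equal to $\pi/2$.

Lemma~2 now applies at every node except the two nodes $0$. We check this for the half built from $\varphi_0$.
\begin{itemize}
\item The common node of a pair in a chain, and a junction of a chain, fall under (c) with $\rho\le2h$.
\item The last end of a chain falls under (a) with $\rho\le2h$. The start of a free chain falls under (b) with $L=80$ and $\rho\le Ch$.
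\item The ends of types (i), (ii), (iii) fall under (a), (b) with $L=40$, and (c), respectively. In each case $\rho\le Cd_0$.
\item For an erasing pair with angle $g$, by (\ref{zg}), the common node falls under (c) and the ends under (b) with $L=2R'$. For the angle $\pi/2-g$ all three nodes fall under (a). In each case $\rho\le CR'g$.
\end{itemize}
So the lower nodes of this half have $\rho\le C(h+R'g)$, and its upper nodes have $\rho\le C(d_0+h+R'g)$. For the other half, exchange the lines and replace $d_0$ by $d_1$.

Let $\varphi$ be the resulting solitonic solution, and let $|t|\le t_0$. In the region of the lower node $0$, Lemma~3 and (\ref{Th}) give
\[
|\varphi-\varphi_0|\le4g\|\varphi_0(t)\|+o(1).
\]
In the region of any other lower node, $\varphi_0=1+o(1)$. There Lemmas~2 and~3 and (\ref{Th}) give
\[
|\varphi-\varphi_0|\le C\E^{12|t|}(d_1+h+R'g)+o(1).
\]
Choose $h$ small, then $g$ small, then $T$ large. This proves (\ref{m1}), and the upper line gives (\ref{m2}) in the same way. The added angles cancel in pairs, so $\varphi$ is regular. Every added pole has $\min(z,\re\lambda)\le\max(h,2g)$. Theorem~1 is proved.

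{\it --Accuracy of the return--}
The residual term $Cd_0$ cannot be removed. Write the first equation of (\ref{lax}) as $\mathcal L\q=\lambda\q$. For a solitonic solution, the spectrum of $\mathcal L$ in $L^2$ consists of $\I\mathbb R\cup[-1,1]$ and the eigenvalues $\lambda_n,-\lambda_n^*$ (see~\cite{BK}).

For $\varphi=1$ the operator is $\mathcal L_0$, with symbol $\big(\begin{smallmatrix}\I p&-1\\-1&-\I p\end{smallmatrix}\big)$. Its resolvent has symbol $-(\mathcal L_0+\lambda)/(p^2+k^2)$. Since $|p^2+k^2|\ge\max(|p|,|k|)\re k$ and $|\lambda|\le1+|k|$, the norm of the resolvent is at most $2(1+|k|)/(|k|\re k)$. The norm of $\mathcal L-\mathcal L_0$ is $\|\varphi-1\|$. Hence, for every pole and every $t$,
\begin{equation}
\|\varphi(t)-1\|\ge\frac{|k_n|\re k_n}{2(1+|k_n|)}. \label{low}
\end{equation}
Note that $|k|\ge\re k=\tanh z\,\re\lambda$. So $d(\varphi)\to0$ whenever $\inf_t\|\varphi(t)-1\|\to0$.

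Isolated eigenvalues persist under perturbations of small operator norm. Thus if solitonic solutions $\varphi$ tend to $\varphi_0$ uniformly at $t=0$, they have poles tending to those of $\varphi_0$, and (\ref{low}) holds in the limit with the poles of $\varphi_0$. For a fixed angle $0<|\alpha|<\pi/2$ and small $z$, the right side of (\ref{low}) is of order $z$. For a superregular solution with fixed angles, the error $Cd_0$ is therefore optimal up to the constant.

Theorem~1 and (\ref{low}) also identify the states that solitonic solutions can reach from vanishingly small perturbations. Let $\mathcal S$ be the set of uniform limits of profiles $\varphi_n(x,0)$, where the $\varphi_n$ are regular solitonic solutions with $d(\varphi_n)\to0$. Write $u\to v$ if, for every $\delta>0$, some regular solitonic solution is uniformly within $\delta$ of $u$ at one time and within $\delta$ of $v$ at a later time.

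{\it Corollary.} We have $u\to v$ for all $u,v\in\mathcal S$. Each of the relations $1\to v$ and $v\to1$ holds if and only if $v\in\mathcal S$.

The first statement is Theorem~1 applied to the approximating solutions. The necessity in the second follows from (\ref{low}).

{\it --Infinite recurrence--}
The solution produced by Theorem~1 is again regular and has small $d$, so the construction can be repeated.

{\it Theorem 2.} Let $\varphi_0$ be as in Theorem~1 and let $\delta,t_0>0$. Equation (\ref{nls}) has a smooth global solution $\varphi$, tending to $1$ as $|x|\to\infty$ at each time, such that $\|\varphi(t)-\varphi_0(t)\|\le\delta$ for $|t|\le t_0$ and
\begin{gather*}
\liminf_{t\to\infty}\|\varphi(t)-1\|\le Cd_0+\delta,\\
\limsup_{t\to\infty}\|\varphi(t)\|=\infty .
\end{gather*}

For $\varphi_0=1$ the initial perturbation and the error of the returns are both as small as we please.

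{\it Proof.} We use a sequence of targets $\psi_n$. For odd $n$ let $\psi_n=1$. For even $n$ let $\psi_n$ have $2n$ poles $z_l\pm\I\pi/3$, with distinct small $z_l$, and let all the constants $c$ vanish. At $x=t=0$ all vectors (\ref{q}) are then parallel to $(1,1)^T$, and the steps (\ref{step}) preserve this direction. So
\[
|\psi_n(0,0)|=1+2\sum\re\lambda\ge1+2n,
\]
while $d(\psi_n)$ can be made arbitrarily small.

Take $\eta>0$ with $d_0+\eta<1/50$. Put $\delta_n=2^{-n}\eta$, $\varphi^{(0)}=\varphi_0$ and $T_0=t_0$. At step $n$, choose $d(\psi_n)\le\delta_n/2$ so small that $C\E^{12T_{n-1}}d(\psi_n)\le\delta_n/2$. Apply Theorem~1 to $\varphi^{(n-1)}$ and $\psi_n$, with tolerance $\delta_n/2$ and window $|t|\le T_{n-1}$. We obtain $\varphi^{(n)}$ and $T_n>T_{n-1}+1$ such that $d(\varphi^{(n)})\le d_0+\sum_{j\le n}\delta_j$ and
\begin{gather*}
\|\varphi^{(n)}(t)-\varphi^{(n-1)}(t)\|\le\delta_n\quad(|t|\le T_{n-1}),\\
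\|\varphi^{(n)}(T_n)-\psi_n(0)\|\le C(d_0+\eta)+\delta_n .
\end{gather*}
The sequence converges uniformly in $x$ on bounded time intervals. Its limit $\varphi$ tends to $1$ as $|x|\to\infty$ and satisfies $\|\varphi(T_n)-\psi_n(0)\|\le C(d_0+\eta)+2\eta$. For small $\eta$ this gives all the stated bounds.

To make the limit smooth, we arrange that for $n\ge2$ the first $n$ derivatives in $x$ of $\varphi^{(n)}-\varphi^{(n-1)}$ are also at most $\delta_n$ on the window. Differentiation in $x$ acts on $F$ as a smooth vector field on the product of spheres, tangent to the sets $w_l=0,\infty$. Hence Lemma~3 and the continuity in the poles hold for derivatives too. This takes care of the lower node $0$.

Every other lower node carries at most two poles, both with $|\lambda|\le2$. In a dressing step, $P_x$ is a polynomial in $P,\varphi,\lambda$ and their conjugates. So $\|\partial_x^mF_\nu\|\le C_m$, with $C_m$ depending only on $m$. Apply the Landau--Kolmogorov inequality $\|\partial_x^mf\|^2\le C_m'\|f\|\,\|\partial_x^{2m}f\|$ to $f=F_\nu-1$. It shows that these derivatives become as small as required when $d(\psi_n)$, $h$ and $g$ are decreased. Thus all $x$-derivatives of $\varphi^{(n)}$ converge, and by (\ref{nls}) so do the time derivatives. The limit is a smooth solution. $\square$

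{\it --Conclusion--}
The separation of superregular breathers is not the only possible continuation of their nonlinear stage. Arbitrarily close to each such solution with $d<1/50$ there are exact solutions that return to the condensate on the whole line, once or infinitely often. For fixed angles the accuracy of the return has the best possible order. The recurrence of the Fermi--Pasta--Ulam type is therefore not confined to periodic perturbations or to long waves.

Our corrections are small in amplitude. They contain many solitons and occupy a region that grows with $T$, and we do not claim that they are small in $L^2$ or in weighted norms. There is thus no conflict with the asymptotics of~\cite{BM,BLM}, which concern fixed, rapidly decaying data. Zakharov and Gelash suggested that their solutions approximate every small unstable localized perturbation~\cite{ZG}. We neither use nor prove this. By (\ref{low}), however, Theorem~1 applies to the approximants of any sufficiently small perturbation that is a uniform limit of regular solitonic profiles. Every such perturbation is a uniform limit of returning ones.

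\end{document}
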